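\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\LL{\mathbb L}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\pv{\mathrm{p.v.}\!}
\newcommand\one{\mathbf 1}

\begin{document}
\title[Optimal hydrostatic rates with long jumps]{Optimal rates in the hydrostatic limit of the\\ boundary driven zero-range process with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary state of the zero-range process with jump kernel $|z|^{-1-\gamma}$, $0<\gamma<2$, coupled with strength $\kappa N^{-\theta}$ to infinitely extended reservoirs. We prove that the density profile converges uniformly up to the boundary, and we find the exact order of the error for every $(\gamma,\theta,\kappa)$. We also determine the boundary behaviour of the limiting profile. As consequences we obtain the missing cases of Fick's law and the static large deviation principle for bounded jump rates.
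\end{abstract}
\maketitle

\section{Introduction}

A particle system placed between two reservoirs at different densities relaxes to a non-equilibrium stationary state (NESS). The first thing to know about this state is its density profile. For the symmetric exclusion and zero-range processes with nearest-neighbour jumps, the profile is obtained from an affine function, and its distance to the macroscopic limit can be read off a formula. When the jumps have infinite variance, the profile solves a non-local equation with no known explicit solution, and the reservoirs act on the whole system through singular potentials.

\medskip

The exclusion process with long jumps and reservoirs was studied in \cite{BJ,BGJ,BCGS}. Building on these works, Bernardin, Gon\c calves, Jim\'enez-Oviedo and Scotta \cite{BGJS} showed that the corresponding zero-range process has a product NESS, and proved a hydrostatic limit with five regimes \cite[Theorem 2.15]{BGJS}. Their theorem gives convergence of spatial averages, without a rate, and it excludes the point $(\gamma,\theta)=(1,0)$. They leave the boundary behaviour of the limiting profile as an open question, and their large deviation principle requires unbounded jump rates. The recent work \cite{BGM} on a related Ginzburg--Landau model also obtains weak convergence of the stationary profile. We know of no earlier result on uniform convergence, or on its speed, for these models.

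\medskip

Our aim is to give the sharp form of the hydrostatic theorem. Theorem \ref{thm:main} provides matching upper and lower bounds on the uniform distance between the microscopic and macroscopic profiles, for all values of the parameters. At $\theta=0$ the rate depends on $\kappa$ through a boundary exponent $\sigma$. Theorem \ref{thm:profile} shows that the profile leaves its boundary value like a positive multiple of $u^\sigma$, which answers the question of \cite{BGJS}. The exponent itself is known in potential theory. The action of the regional fractional Laplacian on powers was computed in \cite{BBC}, and $\sigma$ governs the two-sided heat kernel bounds of \cite{CKSV} in dimension at least two. Boundary asymptotics in the cases $\kappa=0$ and $\kappa=1$ are covered by \cite{Fa} and \cite{RS}.

Our proofs do not use the dynamics. The upper bounds follow the classical scheme for monotone finite differences, namely a consistency estimate combined with a maximum principle. For slow reservoirs we add a resistance estimate of the kind used for electrical networks \cite{LP}. The lower bounds are obtained by duality. The boundary expansion comes from the Mellin transform, and we locate the zeros of the symbol by a partial fraction argument familiar from meromorphic L\'evy processes \cite{KKP}.

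\medskip

Section \ref{sec:2} contains the model and the results. Section \ref{sec:3} treats the macroscopic profile and Section \ref{sec:4} proves the optimal rates. Fick's law and the large deviations are deduced in Section \ref{sec:5}. Two comparisons of sums with integrals are proved in Appendix \ref{app}.

\section{Model and statement of results}\label{sec:2}

\subsection{The model}

Let $\Lambda_N=\{1,\dots,N-1\}$, and fix $\gamma\in(0,2)$, $\theta\in\mathbb R$ and $\kappa>0$. Put
\[
K(z)=|z|^{-1-\gamma}\ \ (z\neq0),\qquad K(0)=0,\qquad r(x)=\sum_{z\ge x}K(z),\qquad \ve=\kappa N^{-\theta}.
\]
Let $c_\gamma$ be the constant which makes $c_\gamma K$ a probability on $\mathbb Z$, and let $\zeta$ be the Riemann zeta function. We have
\begin{equation}\label{eq:r}
r(x)\ge \gamma^{-1}x^{-\gamma},\qquad r(x)=\gamma^{-1}x^{-\gamma}+\tfrac12x^{-1-\gamma}+O(x^{-2-\gamma}),
\end{equation}
and $\sum_{x\ge1}r(x)=\zeta(\gamma)$ if $\gamma>1$.

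Let $g:\mathbb N_0\to[0,\infty)$ be non-decreasing, with $g(0)=0<g(1)$. The series
\[
Z(\vf)=\sum_{k\ge0}\frac{\vf^k}{g(1)\cdots g(k)}
\]
has radius of convergence $\vf^*=\lim_kg(k)\in(0,\infty]$. The function $R(\vf)=\vf Z'(\vf)/Z(\vf)$ is a smooth bijection from $[0,\vf^*)$ onto $[0,\infty)$ with positive derivative. Its inverse is denoted by $\Phi$.

Fix densities $0<\alpha<\beta$. In a configuration $\xi\in\mathbb N_0^{\Lambda_N}$, a particle jumps from $x$ to $y$ at rate $c_\gamma K(y-x)g(\xi(x))$. At the site $x$, a particle is removed at rate $c_\gamma\ve\,[r(x)+r(N-x)]\,g(\xi(x))$, and one is created at rate $c_\gamma\ve\,[r(x)\Phi(\alpha)+r(N-x)\Phi(\beta)]$. This is the process of \cite{BGJS}.

\subsection{The non-equilibrium stationary state}

For $f:\Lambda_N\to\mathbb R$ define
\[
\LL_Nf(x)=\sum_{y\in\Lambda_N}K(y-x)\,[f(y)-f(x)],\qquad
\cA_Nf(x)=-\LL_Nf(x)+\ve\,[r(x)+r(N-x)]f(x).
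\]
Let $h_N:\Lambda_N\to[0,1]$ be the unique solution of
\begin{equation}\label{eq:traffic}
\cA_Nh_N(x)=\ve\, r(N-x),\qquad x\in\Lambda_N .
\end{equation}
By \cite[Proposition 2.3]{BGJS}, the NESS $\nu^N_{ss}$ is the product measure under which $\xi(x)=k$ has probability proportional to $\vf_N(x)^k/(g(1)\cdots g(k))$, where
\[
\vf_N=\Phi(\alpha)+[\Phi(\beta)-\Phi(\alpha)]\,h_N .
\]
In particular $E_{\nu_{ss}^N}[\xi(x)]=R(\vf_N(x))$.

\subsection{Results}

We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constants never depend on $N$ or on the space variable, and $N$ is always assumed large.

\subsubsection{Fractional hydrostatics}

For functions on $(0,1)$ let
\begin{gather*}
\LL f(u)=\pv\int_0^1K(v-u)[f(v)-f(u)]\,dv,\qquad
W[f](u)=\frac1\gamma\Big(\frac{f(u)}{u^{\gamma}}-\frac{1-f(u)}{(1-u)^{\gamma}}\Big),\\
\cE(f,G)=\frac12\iint_{[0,1]^2}K(v-u)[f(v)-f(u)][G(v)-G(u)]\,du\,dv .
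\end{gather*}
We consider the problem
\begin{equation}\label{eq:macro}
\LL H=\kappa W[H]\ \text{ on }(0,1),\qquad H(0)=0,\quad H(1)=1 .
\end{equation}
In this problem we also allow $\kappa=0$ when $\gamma>1$. For $-1<\Re z<\gamma$ set
\begin{equation}\label{eq:lambda}
\lambda(z)=\int_0^1\frac{(t^z-1)(1-t^{\gamma-1-z})}{(1-t)^{1+\gamma}}\,dt .
\end{equation}
By Lemma \ref{lem:symbol}, there is a unique $\sigma=\sigma(\gamma,\kappa)\in[\max(\gamma-1,0),\gamma)$ such that
\[
\lambda(\sigma)=\kappa/\gamma .
\]
It is positive and increasing in $\kappa$. It equals $\gamma-1$ for $\kappa=0$. It equals $1$ exactly when $\gamma>1$ and $\kappa=\gamma/(\gamma-1)$.

\begin{thm}[Boundary behaviour]\label{thm:profile}
Problem \eqref{eq:macro} has a unique solution $H_\kappa\in C([0,1])\cap C^\infty((0,1))$. It takes values in $[0,1]$ and satisfies $H_\kappa(1-u)=1-H_\kappa(u)$. There is a constant $A>0$ such that, for all $q\in(\sigma,\gamma)$ and $j\ge0$,
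\begin{equation}\label{eq:expansion}
\frac{d^j}{du^j}\big(H_\kappa(u)-Au^\sigma\big)=O(u^{q-j})\qquad\text{as }u\to0 .
\end{equation}
If $\sigma=1$, then $H_\kappa(u)=u$.
\end{thm}

Thus $H_\kappa$ is differentiable at the boundary if and only if $\gamma>1$ and $\kappa\ge\gamma/(\gamma-1)$. We also put $H_\infty(u)=u^\gamma/(u^\gamma+(1-u)^\gamma)$ and, for $\gamma>1$, $\cC=\cE(H_0,H_0)$. The following is our main result.

\begin{thm}[Optimal uniform hydrostatic limit]\label{thm:main}
For every $\gamma\in(0,2)$, $\theta\in\mathbb R$ and $\kappa>0$,
\[
\max_{x\in\Lambda_N}\big|h_N(x)-\bar h(\tfrac xN)\big|\asymp\delta_N ,
\]
where $\bar h$ and $\delta_N$ are as follows.
\begin{itemize}
\item[a)] If $\theta<0$, then $\bar h=H_\infty$ and $\delta_N=N^{-\min(|\theta|,\,\gamma,\,1)}$.
\item[b)] If $\theta=0$, then $\bar h=H_\kappa$. The rate is $\delta_N=N^{-\min(\sigma,\,2-\gamma)}$ if $\sigma\ne1$, and $\delta_N=N^{-1}$ if $\sigma=1$.
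\item[c)] If $0<\theta<\gamma-1$, then $\bar h=H_0$ and $\delta_N=N^{-\min(\theta,\,\gamma-1-\theta,\,2-\gamma)}$.
\item[d)] If $\theta=\gamma-1>0$, then
\[
\bar h=\frac12+\frac{\kappa\zeta(\gamma)}{\kappa\zeta(\gamma)+2\cC}\Big(H_0-\frac12\Big),\qquad
\delta_N=\begin{cases}N^{1-\gamma}\log N,&\gamma\le3/2,\\ N^{\gamma-2},&\gamma>3/2.\end{cases}
\]
\item[e)] If $\theta>\max(\gamma-1,0)$, then
\[
\bar h=\frac12,\qquad
\delta_N=\begin{cases}N^{-\theta}\log N,&\gamma<1,\\ N^{-\theta}\log^2N,&\gamma=1,\\ N^{\gamma-1-\theta},&\gamma>1.\end{cases}
\]
\end{itemize}
\end{thm}

Let $\bar\vf=\Phi(\alpha)+[\Phi(\beta)-\Phi(\alpha)]\bar h$ and $\bar m=R(\bar\vf)$. Since $R$ is bi-Lipschitz on $[\Phi(\alpha),\Phi(\beta)]$, the rates carry over to the density.

\begin{cor}
For all values of the parameters, $\max_{x\in\Lambda_N}\big|E_{\nu^N_{ss}}[\xi(x)]-\bar m(\tfrac xN)\big|\asymp\delta_N$.
\end{cor}

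\begin{rem}
Uniform convergence implies the convergence of averages in \cite[Theorem 2.15]{BGJS}, so $\bar m$ is the profile found there. Item d) expresses the Robin profile through the Dirichlet one, and so Theorem \ref{thm:profile} gives the boundary behaviour of $\bar m$ in b), c) and d). In a) and e) the profile is explicit. The stationary density of the exclusion process with long jumps is an affine function of $h_N$ \cite[Proposition 2.5]{BGJS}, so the same rates hold for that model. The lower bounds are specific to the uniform norm, and we do not identify the constant in front of $\delta_N$.
\end{rem}

\begin{rem}
At the point $(\gamma,\theta)=(1,0)$ excluded in \cite{BGJS}, the profile is explicit. With $t=\log\frac u{1-u}$,
\[
H_\kappa(u)=\frac12+\int_0^\infty\frac{\kappa\sin(st)}{(\kappa-1)\sinh\pi s+\pi s\cosh\pi s}\,ds .
\]
Indeed, in the variable $t$ the operator $u(1-u)\LL$ has the kernel $(2\sinh\frac{t'-t}2)^{-2}$, so it multiplies $\sin(st)$ by $1-\pi s\coth\pi s$. Moreover $u(1-u)W[H]=H-u$, and $u=\frac12+\int_0^\infty\frac{\sin(st)}{\sinh\pi s}\,ds$. The formula therefore solves the equation. Its limits as $t\to\mp\infty$ are $0$ and $1$, by Dirichlet's integral.
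\end{rem}

\subsubsection{Fractional Fick's law}

The mean stationary current across $x-\frac12$, as defined in \cite{BGJS}, does not depend on $x$. Evaluated at $x=1$, it equals $-c_\gamma[\Phi(\beta)-\Phi(\alpha)]\,\mathcal J_N$, where
\[
\mathcal J_N=\ve\sum_{x\in\Lambda_N}r(x)h_N(x).
\]
Fick's law in \cite[Theorem 2.18]{BGJS} omits $(\gamma,\theta)=(1,0)$, and in regime e) it says only that $\mathcal J_N=o(N^{1-\gamma})$. We find the leading term in both cases.

\begin{thm}[Fick's law]\label{thm:fick}
If $\gamma=1$ and $\theta=0$, then $\mathcal J_N\to\kappa\int_0^1H_\kappa(u)\,u^{-1}du$. In regime e),
\[
\mathcal J_N\sim\frac{\kappa}{2N^{\theta}}\times
\begin{cases}N^{1-\gamma}/(\gamma(1-\gamma)),&\gamma<1,\\ \log N,&\gamma=1,\\ \zeta(\gamma),&\gamma>1.\end{cases}
\]
\end{thm}

\subsubsection{Static large deviations}

Let $\mathcal M^+$ be the space of finite positive measures on $[0,1]$, with the weak topology. Let $\pi^N=\frac1{N-1}\sum_x\xi(x)\delta_{x/N}$. For $\pi=m(u)\,du+\pi^s$, with $\pi^s$ singular, set
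\[
I_{\bar\vf}(\pi)=\int_0^1\Big\{m\log\frac{\Phi(m)}{\bar\vf}-\log\frac{Z(\Phi(m))}{Z(\bar\vf)}\Big\}\,du+\int_{[0,1]}\log\frac{\vf^*}{\bar\vf}\;d\pi^s ,
\]
with the convention $0\cdot\infty=0$.

\begin{thm}[Large deviations]\label{thm:ldp}
For all values of the parameters and every $\vf^*\in(0,\infty]$, the law of $\pi^N$ under $\nu_{ss}^N$ satisfies a large deviation principle in $\mathcal M^+$, at speed $N$, with good rate function $I_{\bar\vf}$.
\end{thm}

For $\vf^*=\infty$ and $(\gamma,\theta)\neq(1,0)$ this is \cite[Theorem 2.20]{BGJS}. For $\vf^*<\infty$ a condensate has finite cost. This cost depends on the value of $\vf_N$ at a single site, so convergence of averages would not determine it.

\section{Proof of Theorem \ref{thm:profile}}\label{sec:3}

Let $\LL_+$ be defined like $\LL$, with $(0,\infty)$ in place of $(0,1)$. Scaling, followed by the substitution $t\mapsto1/t$ on $(1,\infty)$, gives
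\begin{equation}\label{eq:power}
\LL_+u^z=\lambda(z)\,u^{z-\gamma},\qquad -1<\Re z<\gamma .
\end{equation}
For the rest of the paper we fix a smooth function $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac34,\infty)$.

\begin{lem}\label{lem:symbol}
The function $\lambda$ has the following properties.
\begin{itemize}
\item[(i)] It increases from $0$ to $\infty$ on $[\max(\gamma-1,0),\gamma)$. For $\kappa$ as in \eqref{eq:macro}, the only zeros of $\lambda-\kappa/\gamma$ in $-1<\Re z<\gamma$ are $\sigma$ and $\gamma-1-\sigma$, and both are simple.
\item[(ii)] If $\gamma<1$, then $\lambda'(0)>0$. If $\gamma=1$, then $\lambda'(0)=0<\lambda''(0)$. If $\gamma>1$, then $\lambda(1)=1/(\gamma-1)$.
\item[(iii)] $|\lambda(z)|\to\infty$ as $|\Im z|\to\infty$, uniformly in closed substrips.
\end{itemize}
\end{lem}

\begin{proof}
Put $\omega=z(z+1-\gamma)$ and $e_n=(n+1)(n+\gamma)$. Expanding $(1-t)^{-1-\gamma}$ in \eqref{eq:lambda} gives
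\[
\lambda(z)=\sum_{n\ge0}\frac{b_n\,\omega}{e_n-\omega},\qquad b_n=\binom{n+\gamma}{n}\frac{2n+1+\gamma}{e_n}>0 .
\]
In the strip, $\Re\omega<\gamma=e_0$. Since $\Im\lambda=\Im\omega\sum_nb_ne_n|e_n-\omega|^{-2}$, the value $\lambda$ is real only when $\omega$ is real. As a function of $\omega\in(-\infty,\gamma)$, the series has positive derivative, vanishes at $0$, and tends to $\infty$ at $\gamma$. So it takes the value $\kappa/\gamma$ at exactly one $\omega\ge0$. The two corresponding values of $z$ are distinct unless $(\gamma,\kappa)=(1,0)$. This proves (i) and the first two claims of (ii). For $\gamma>1$, \eqref{eq:power} gives $\lambda(1)=\int_1^\infty t^{-\gamma}dt$. Finally, for real $q$ and $s$,
\[
\lambda(q)-\Re\lambda(q+is)=\int_0^1(t^q+t^{\gamma-1-q})\,\frac{1-\cos(s\log t)}{(1-t)^{1+\gamma}}\,dt .
\]
By the Riemann--Lebesgue lemma on $[\frac12,1-\eta]$, with $\eta$ arbitrarily small, this tends to $\infty$ with $|s|$, uniformly in $q$.
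\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:profile}]
\textbf{Existence.} We minimise
\[
\cE(f,f)+\frac\kappa\gamma\int_0^1\Big(\frac{f^2}{u^\gamma}+\frac{(1-f)^2}{(1-u)^\gamma}\Big)du
\]
over the Sobolev space $\mathcal H^{\gamma/2}(0,1)$. When $\kappa=0$ we impose $f(0)=0$ and $f(1)=1$. This makes sense because for $\gamma>1$ the space embeds in $C([0,1])$ \cite[Theorem 8.2]{DNPV}. The functional is convex, lower semicontinuous, coercive, and finite at $f(u)=u$. Truncation to $[0,1]$ does not increase it. Hence there is a minimiser $H$ with $0\le H\le1$, and $\LL H=\kappa W[H]$ in the sense of distributions.

\medskip
\textbf{Interior bounds.} Extend $H$ by zero. On $(0,1)$ it satisfies $(-\Delta)^{\gamma/2}H=U_1H+U_2$, where $U_1,U_2$ are linear combinations of $u^{-\gamma}$ and $(1-u)^{-\gamma}$. We use the standard interior estimate: for $f\in L^\infty(\mathbb R)$, bounded intervals $I'\Subset I$ and $s\ge0$,
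\[
\|f\|_{\mathcal H^{s+\gamma}(I')}\lesssim\|(-\Delta)^{\gamma/2}f\|_{\mathcal H^s(I)}+\|f\|_{L^\infty(\mathbb R)} .
\]
This is local elliptic regularity for the symbol $|\xi|^\gamma$ \cite[Section 18.1]{Ho}, since the low frequencies and the values of $f$ away from $I'$ contribute smooth terms. Apply it repeatedly to $t\mapsto H(u+\frac t2\min(u,1-u))$ on subintervals of $(-1,1)$. The rescaled coefficients and all their derivatives are bounded uniformly in $u$. Therefore $H$ is smooth, solves the equation pointwise, and satisfies
\begin{equation}\label{eq:interior}
|H^{(j)}(u)|\lesssim\min(u,1-u)^{-j},\qquad j\ge0 .
\end{equation}

\textbf{Expansion.} Let $f=\chi H$ and $k=\LL_+f-\frac\kappa\gamma u^{-\gamma}f$. Both are smooth on $(0,\infty)$. For $u\le\frac18$ the equation gives
\[
k(u)=-\frac{\kappa(1-H(u))+H(u)}{\gamma(1-u)^{\gamma}}-\int_{1/4}^1(1-\chi(v))H(v)K(v-u)\,dv .
\]
For $u\ge1$ we have $k(u)=\int f(v)K(v-u)\,dv$. By \eqref{eq:interior}, each $(u\partial_u)^jk$ is bounded near $0$ and is $O(u^{-1-\gamma})$ at infinity. Hence
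\[
\hat f(z)=\int_0^\infty f(u)\,u^{-z-1}du\quad\text{and}\quad\hat k(z)=\int_0^\infty k(u)\,u^{\gamma-z-1}du
\]
are holomorphic in $\Re z<0$ and in $-1<\Re z<\gamma$, respectively. Integration by parts shows that they decay faster than any power of $|\Im z|$ in closed substrips.

Mellin inversion gives $f(u)=\frac1{2\pi i}\int_{\Re z=-1/2}\hat f(z)u^zdz$. We may apply $\LL_+$ under the integral. Indeed, once the points $u\pm t$ are paired for $t<u/2$, the integral defining $\LL_+u^z$ converges absolutely and is $O(1+|z|^2)$. By \eqref{eq:power} we obtain
\[
(\lambda(z)-\kappa/\gamma)\,\hat f(z)=\hat k(z).
\]
By Lemma \ref{lem:symbol}, $\hat f$ extends meromorphically to $\Re z<\gamma$ and keeps its rapid decay. Its only possible poles are simple ones, at $\sigma$ and, if $\kappa=0$, at $0$. Moving the line of integration to $\Re z=q\in(\sigma,\gamma)$ gives
\[
f(u)=A'+Au^\sigma+\frac1{2\pi i}\int_{\Re z=q}\hat f(z)\,u^z\,dz ,
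\]
where $A'=0$ if $\kappa>0$. If $\kappa=0$, then $A'=H(0)=0$ as well. Differentiating under the integral gives \eqref{eq:expansion}. The same argument applies to $1-H(1-\cdot)$. Thus $H$ is continuous on $[0,1]$ and has the required boundary values.

\medskip
\textbf{Uniqueness.} The difference $f$ of two solutions vanishes at $0$ and $1$ and satisfies $\LL f=\frac\kappa\gamma(u^{-\gamma}+(1-u)^{-\gamma})f$. At a positive maximum the left side would be negative and the right side non-negative. So $f\le0$, and likewise $f\ge0$. The symmetry of $H$ follows. For $\gamma>1$, direct integration shows that $f(u)=u$ satisfies $\LL f=\frac\gamma{\gamma-1}W[f]$. This settles the case $\sigma=1$.

\medskip
\textbf{Positivity of $A$.} At an interior zero of $H$ we would have $\LL H>0\ge\kappa W[H]$. Hence $H>0$ on $(0,1]$. Let $\psi=u^\sigma+u^q$ with $\sigma<q<\gamma$. By \eqref{eq:power}, as $u\to0$,
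\[
\LL\psi-\tfrac\kappa\gamma u^{-\gamma}\psi=(\lambda(q)-\lambda(\sigma))\,u^{q-\gamma}+O(1),
\]
and this is positive on some interval $(0,\eta)$. Choose $c>0$ with $c\psi\le H$ on $[\eta,1]$. Since $\LL H\le\frac\kappa\gamma u^{-\gamma}H$, the function $f=c\psi-H$ satisfies $\LL f>\frac\kappa\gamma u^{-\gamma}f$ on $(0,\eta)$. It therefore has no positive maximum. So $H\ge cu^\sigma$, and $A\ge c$.
\end{proof}

We shall also need the relation between $\cC$ and the coefficient $A$ of $H_0$.

\begin{lem}\label{lem:current}
Let $\gamma>1$. Then $\cE(H_0,G)=\cC\,[G(1)-G(0)]$ for all $G\in C^1([0,1])$, and
\[
\cC=A\,\mathcal I_\gamma,\qquad\text{where}\quad \mathcal I_\gamma=\int_0^1\frac{(1-t^{\gamma-1})\log(1/t)}{(1-t)^{1+\gamma}}\,dt .
\]
Moreover $\mathcal I_{3/2}\ge8/5$.
\end{lem}

\begin{proof}
Let $J(u)=\int_0^u\int_u^1[H_0(w)-H_0(v)]K(w-v)\,dw\,dv$. Truncating $K$ near $0$ and passing to the limit gives $J(u')-J(u)=\int_u^{u'}\LL H_0=0$. So $J$ is constant. For $v<u\le\frac14$ and $w\in(u,1)$, Theorem \ref{thm:profile} gives $|H_0(w)-H_0(v)|\lesssim w^{\gamma-1}-v^{\gamma-1}$. Rescale by $u$ and let $u\to0$. By dominated convergence,
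\[
J=A\int_0^1\!\!\int_1^\infty(w^{\gamma-1}-v^{\gamma-1})K(w-v)\,dw\,dv=A\,\mathcal I_\gamma ,
\]
where the last step is the substitution $v=tw$. The same bound and symmetry show that the integrals defining $J(u)$ converge absolutely, with a bound independent of $u$. For absolutely continuous $G$, Fubini's theorem then gives $\cE(H_0,G)=\int_0^1G'(u)J\,du$. Taking $G=H_0$ shows that $J=\cC$.

For $\gamma=3/2$, put $t=s^2$ and use $\log(1/s)\ge2\frac{1-s}{1+s}$. Then put $s=\frac{1-\tau^2}{1+\tau^2}$. This gives
\[
\mathcal I_{3/2}\ge8\int_0^1\frac{s\,ds}{(1+s)^3\sqrt{1-s^2}}=2\int_0^1(1-\tau^4)\,d\tau=\frac85 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:4}

In this section $d=d(x)=\min(x,N-x)$ and $u=x/N$. For a function $H$ on $(0,1)$ we write $H^N(x)=H(x/N)$. The pairing $\langle\cdot,\cdot\rangle$ and the norms $\|\cdot\|_1$, $\|\cdot\|_\infty$ refer to the counting measure on $\Lambda_N$.

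\subsection{Preliminary estimates}

The \emph{defect} of a function $f$ on $\Lambda_N$ is $F=\cA_N(f-h_N)$. By \eqref{eq:traffic},
\[
F=-\LL_Nf+\ve W_N[f],\qquad W_N[f](x)=r(x)f(x)-r(N-x)(1-f(x)).
\]
If a function $v$ has a positive maximum at $x$, then $\cA_Nv(x)\ge\ve\,[r(x)+r(N-x)]\,v(x)>0$. This maximum principle and \eqref{eq:r} give
\begin{equation}\label{eq:upper}
\|f-h_N\|_\infty\le\gamma\,\ve^{-1}\max_x\, d^\gamma|F(x)| .
\end{equation}
Since $\cA_N$ is symmetric, every non-zero function $T$ on $\Lambda_N$ gives a lower bound
\begin{equation}\label{eq:lower}
\|f-h_N\|_\infty\ge\frac{|\langle F,T\rangle|}{\|\cA_NT\|_1}.
\end{equation}
We use three choices of $T$. The indicator of a site $x$ gives
\begin{equation}\label{eq:site}
\|f-h_N\|_\infty\gtrsim(1+\ve)^{-1}|F(x)| .
\end{equation}
Next let $G\in C_c^\infty((0,1))$. The second differences of $G^N$ with step $z$ are $O(\min(1,z^2/N^2))$, and $r(x)+r(N-x)\lesssim N^{-\gamma}$ on its support. So $|\cA_NG^N|\lesssim(1+\ve)N^{-\gamma}$, and
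\begin{equation}\label{eq:bulk}
\|f-h_N\|_\infty\gtrsim(1+\ve)^{-1}\Big|\frac1N\sum_xN^\gamma F(x)\,G(u)\Big| .
\end{equation}
The third choice is given by the next lemma. Put $\ell=2$ if $\gamma=1$, and $\ell=1$ otherwise.

\begin{lem}\label{lem:test}
Let $T_N(x)=x^{\gamma-1}\chi(x/N)$ if $\gamma\ne1$, and $T_N(x)=\chi(x/N)\log(N/x)$ if $\gamma=1$. Then
\[
\langle r,T_N\rangle\asymp\log^\ell N,\qquad\langle r(N-\cdot),T_N\rangle\lesssim1,\qquad\|\cA_NT_N\|_1\lesssim1+\ve\log^\ell N .
\]
\end{lem}

\begin{proof}
The first two claims follow from \eqref{eq:r}, so it remains to show that $\|\LL_NT_N\|_1\lesssim1$. Write $T_N(x)=N^{\gamma-1}(\chi T)(x/N)$, with $T=u^{\gamma-1}$ or $T=\log(1/u)$. By \eqref{eq:power} and Lemma \ref{lem:symbol}, $\LL_+T=0$. The terms by which $\LL(\chi T)$ differs from $\LL_+T$ near $0$ involve only $v\ge\frac14$, and so $|\LL(\chi T)|\lesssim1+T$ on $(0,1)$. Lemma \ref{lem:cons}, applied with $s=\gamma/2\ge\gamma-1$, gives
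\[
|\LL_NT_N(x)|\lesssim N^{-1}(1+T(u))+d^{\gamma/2-2}+d^{-1-\gamma/2}.
\]
The sum of the right side over $\Lambda_N$ is bounded.
\end{proof}

To compute defects, let $0<s<\gamma$ and suppose that $|H^{(j)}(u)|\lesssim\min(u,1-u)^{s-j}$ for $j=1,2,3$. Lemma \ref{lem:cons}, applied to $N^sH(\cdot/N)$, gives
\begin{equation}\label{eq:consL}
\LL_NH^N(x)=N^{-\gamma}\LL H(u)+\zeta(\gamma-1)N^{-2}H''(u)+O(N^{-s}d^{s-1-\gamma}).
\end{equation}
Note that $\zeta(\gamma-1)<0$. If $0<s\le\gamma$, $|H(u)|\lesssim u^s$ and $|1-H(u)|\lesssim(1-u)^s$, then \eqref{eq:r} gives
\begin{equation}\label{eq:consW}
W_N[H^N](x)=N^{-\gamma}W[H](u)+O(N^{-s}d^{s-1-\gamma}).
\end{equation}
By Theorem \ref{thm:profile}, both estimates apply to $H_\kappa$ with $s=\sigma$. For $u$ in a compact subset of $(0,1)$, the remainders are $O(N^{-1-\gamma})$.

\subsection{Case $\theta<0$}

Let $H=H_\infty$, and let $F$ be the defect of $H^N$. We have $W[H]=0$ and $|H^{(j)}(u)|\lesssim\min(u,1-u)^{\gamma-j}$ for $j\ge1$. Moreover
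\begin{equation}\label{eq:log}
\LL H(u)\asymp\log(1/u)\qquad\text{as }u\to0 .
\end{equation}
Indeed, the region $v<2u$ contributes $O(1)$, and for $v>2u$ the integrand is comparable to $1/v$.

Now \eqref{eq:consL} with $s=\gamma/2$ gives $d^\gamma|\LL_NH^N|\lesssim1$. Also, \eqref{eq:consW} with $s=\gamma$ gives $d^\gamma|W_N[H^N]|\lesssim N^{-\gamma}d^{\gamma-1}$. By \eqref{eq:upper},
\[
\|H^N-h_N\|_\infty\lesssim\ve^{-1}+N^{-\gamma}+N^{-1}\asymp\delta_N .
\]

For the lower bound, direct summation gives $\LL_NH^N(1)=O(N^{-\gamma}\log N)$. Hence
\[
F(1)=\ve N^{-\gamma}\big(\zeta(1+\gamma)-\gamma^{-1}+o(1)\big).
\]
Since $\zeta(1+\gamma)>\gamma^{-1}$, \eqref{eq:site} shows that the error is $\gtrsim N^{-\gamma}$. On compact subsets of $(0,1)$, \eqref{eq:r} and \eqref{eq:consL} give
\[
N^\gamma F=-\LL H(u)+o(1)+\frac\ve N\big(W_1(u)+o(1)\big),\qquad W_1=\frac12\Big(\frac{H}{u^{1+\gamma}}-\frac{1-H}{(1-u)^{1+\gamma}}\Big).
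\]
As $W_1\sim1/(2u)$ at $0$, \eqref{eq:log} shows that $\LL H$ and $W_1$ are linearly independent. If $|\theta|\le1$, choose $G$ with $\int GW_1=0\ne\int G\,\LL H$. Then \eqref{eq:bulk} shows that the error is $\gtrsim\ve^{-1}$. If $|\theta|>1$, any $G$ with $\int GW_1\ne0$ shows that it is $\gtrsim N^{-1}$. This proves a).

\subsection{Case $\theta=0$}

Let $H=H_\kappa$. By \eqref{eq:macro}, \eqref{eq:consL} and \eqref{eq:consW}, the defect of $H^N$ is
\begin{equation}\label{eq:Fb}
F(x)=-\zeta(\gamma-1)N^{-2}H''(u)+O(N^{-\sigma}d^{\sigma-1-\gamma}).
\end{equation}
If $\sigma=1$, then $H''=0$, and \eqref{eq:upper} bounds the error by $CN^{-1}$. If $\sigma\ne1$, it bounds the error by a constant times
\[
N^{-\sigma}\max_x\,(d^{\sigma+\gamma-2}+d^{\sigma-1})\lesssim N^{-\sigma}+N^{\gamma-2}+N^{-1}\asymp\delta_N .
\]
The last step holds because $\sigma>1$ forces $\gamma>1$.

If $\gamma>1$ and $\sigma\ne1$, then $H''\not\equiv0$. In that case \eqref{eq:Fb} and \eqref{eq:bulk} show that the error is $\gtrsim N^{\gamma-2}$. It remains to prove that the error is $\gtrsim N^{-\sigma}$ whenever $\sigma\le1$. For fixed $x$, \eqref{eq:expansion} and dominated convergence give $N^\sigma F(x)\to-A\,D(x)$, where
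\begin{equation}\label{eq:D}
D(x)=\sum_{y\ge1}K(y-x)(y^\sigma-x^\sigma)-\kappa\,r(x)\,x^\sigma .
\end{equation}
By Lemma \ref{lem:D}, $D(x)\neq0$ for some $x$. Inequality \eqref{eq:site} at this site completes the proof of b).

\subsection{Case $\theta>0$ and $\gamma>1$}

Here \eqref{eq:upper} loses a factor $\ve^{-1}$, so we work with the Green function $\cG=\cA_N^{-1}$. It is symmetric, and it is non-negative by the maximum principle.

\begin{lem}\label{lem:green}
For $\gamma>1$, uniformly in $\ve>0$,
\[
0\le\cG(x,1),\ \cG(x,N-1)\le\ve^{-1},\qquad|\cG(x,y)-\cG(x,y')|\lesssim|y-y'|^{\gamma-1}.
\]
\end{lem}

\begin{proof}
The first bound follows from $\sum_y\cG(x,y)\,\ve\,[r(y)+r(N-y)]=1$ and $r(1)\ge1$.

For the second, let $v$ be any function on $\Lambda_N$, and let $v_I$ be its average on a discrete interval $I$. If $I\subset I'\subset\Lambda_N$ and $|I'|\le2|I|$, then
\[
|v_I-v_{I'}|^2\le\frac1{|I||I'|}\sum_{x\in I,\,x'\in I'}(v(x)-v(x'))^2\le4|I'|^{\gamma-1}\langle v,-\LL_Nv\rangle .
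\]
Join each of $\{y\}$ and $\{y'\}$ to the interval between $y$ and $y'$ by successive doublings. Since $\gamma>1$, the resulting geometric series give
\begin{equation}\label{eq:morrey}
|v(y)-v(y')|^2\lesssim|y-y'|^{\gamma-1}\langle v,\cA_Nv\rangle .
\end{equation}
Now take $v=\cG(\cdot,y)-\cG(\cdot,y')$ with $y\neq y'$. By the maximum principle $\cG(\cdot,y)$ is largest at $y$, so $v(y)\ge0\ge v(y')$. A positive maximum of $v$ can occur only at $y$, and a negative minimum only at $y'$. Hence $\|v\|_\infty\le v(y)-v(y')=\langle v,\cA_Nv\rangle$, and \eqref{eq:morrey} concludes the proof.
\end{proof}

The next proposition covers the Dirichlet, Robin and Neumann regimes at once. It says that the system behaves like a bulk resistance $N^{\gamma-1}/\cC$ in series with two contact resistances $1/(\ve\zeta(\gamma))$.

\begin{prop}\label{prop:series}
Let $\gamma>1$, and put
\[
a=\frac{\ve\zeta(\gamma)}{\ve\zeta(\gamma)+2\cC N^{1-\gamma}},\qquad f_N=\frac12+a\Big(H_0^N-\frac12\Big).
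\]
Then, uniformly in $\ve>0$,
\[
\|f_N-h_N\|_\infty\lesssim a\,\big(\ve+N^{\gamma-2}+N^{1-\gamma}\log N\big).
\]
\end{prop}

\begin{proof}
Let $b=(1-a)/2$, so that $\ve b\,\zeta(\gamma)=a\,\cC N^{1-\gamma}$. The defect of $f_N$ is
\begin{equation}\label{eq:Fs}
F=-a\,\LL_NH_0^N+\ve b\,[r(x)-r(N-x)]+a\ve\,W_N[H_0^N].
\end{equation}
By \eqref{eq:consL} and Theorem \ref{thm:profile}, with $\sigma=\gamma-1$,
\begin{equation}\label{eq:H0}
\LL_NH_0^N=\zeta(\gamma-1)N^{-2}H_0''(u)+O(N^{1-\gamma}d^{-2}),\qquad|W_N[H_0^N]|\lesssim N^{1-\gamma}d^{-1}.
\end{equation}
Therefore $|F|\lesssim aN^{1-\gamma}(d^{\gamma-3}+d^{-\gamma}+\ve d^{-1})$, and
\begin{equation}\label{eq:weighted}
\sum_xd^{\gamma-1}|F(x)|\lesssim a\,\big(N^{\gamma-2}+N^{1-\gamma}\log N+\ve\big).
\end{equation}

Next we estimate $Q=\langle F,\chi^N\rangle$. Apply \eqref{eq:consL} to $\chi$ with $s=1$. The function $H_0\,\LL\chi$ has bounded variation, so
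\[
\langle\LL_NH_0^N,\chi^N\rangle=\langle H_0^N,\LL_N\chi^N\rangle=N^{1-\gamma}\int_0^1H_0\,\LL\chi\,du+O(N^{-1}).
\]
The integral equals $-\cE(H_0,\chi)=\cC$, by Lemma \ref{lem:current}. Also $\langle r-r(N-\cdot),\chi^N\rangle=\zeta(\gamma)+O(N^{1-\gamma})$. By the choice of $a$, the two leading terms in $Q$ cancel, and
\begin{equation}\label{eq:Q}
|Q|\lesssim a\,\big(N^{-1}+N^{2-2\gamma}+\ve N^{1-\gamma}\log N\big).
\end{equation}

By Lemma \ref{lem:green},
\[
\cG(x,y)=\chi^N(y)\,\cG(x,1)+(1-\chi^N(y))\,\cG(x,N-1)+O(d(y)^{\gamma-1}).
\]
Since $F(N-y)=-F(y)$, we have $\sum_yF(y)=0$. It follows that
\[
f_N(x)-h_N(x)=\sum_y\cG(x,y)F(y)=[\cG(x,1)-\cG(x,N-1)]\,Q+O\Big(\sum_yd(y)^{\gamma-1}|F(y)|\Big).
\]
The bracket is $O(\min(\ve^{-1},N^{\gamma-1}))$, again by Lemma \ref{lem:green}. The claim now follows from \eqref{eq:weighted} and \eqref{eq:Q}.
\end{proof}

\textbf{Case $\theta>\gamma-1$.} Here $a\asymp N^{\gamma-1-\theta}$, and Proposition \ref{prop:series} gives $\|h_N-\frac12\|_\infty=a(\frac12+o(1))$. This proves e) for $\gamma>1$.

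\medskip
\textbf{Case $0<\theta<\gamma-1$.} Here $\|f_N-H_0^N\|_\infty\asymp1-a\asymp N^{-(\gamma-1-\theta)}$, which dominates $N^{1-\gamma}\log N$. Proposition \ref{prop:series} gives the upper bound in c). It also gives the lower bound when $\gamma-1-\theta<\min(\theta,2-\gamma)$.

For the remaining cases, the defect of $H_0^N$ satisfies, on compact subsets of $(0,1)$,
\[
N^\gamma F=-\zeta(\gamma-1)N^{\gamma-2}H_0''(u)+\ve\,W[H_0](u)+O(N^{-1}).
\]
Near $0$ we have $|H_0''|\asymp u^{\gamma-3}$ and $W[H_0]\asymp u^{-1}$, so these two functions are linearly independent. In \eqref{eq:bulk}, choose $G$ orthogonal to one of them and not to the other. The Riemann sums have errors $O(N^{-1})$, which is negligible compared with both $N^{\gamma-2}$ and $\ve$. Hence $\|H_0^N-h_N\|_\infty\gtrsim N^{\gamma-2}+\ve$, which completes c).

\medskip
\textbf{Case $\theta=\gamma-1$.} Now $a$ does not depend on $N$ and $f_N=\bar h^N$. Proposition \ref{prop:series} gives the upper bound in d).

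If $\gamma>3/2$, then $\ve=o(N^{\gamma-2})$. By \eqref{eq:Fs} and \eqref{eq:H0}, on compact subsets of $(0,1)$,
\[
N^\gamma F=-a\,\zeta(\gamma-1)N^{\gamma-2}H_0''(u)+o(N^{\gamma-2}),
\]
and \eqref{eq:bulk} gives the lower bound.

If $\gamma\le3/2$, we use $T_N$ in \eqref{eq:lower}. By Lemma \ref{lem:test}, $\|\cA_NT_N\|_1\lesssim1$. Since $\langle r,T_N\rangle=\gamma^{-1}\log N+O(1)$, \eqref{eq:Fs} and \eqref{eq:H0} give
\[
\langle F,T_N\rangle=\frac{a\,\cC}{\gamma\zeta(\gamma)}N^{1-\gamma}\log N-a\,\zeta(\gamma-1)N^{-2}\sum_xH_0''(u)\,T_N(x)+O(N^{1-\gamma}).
\]
For $\gamma<3/2$ the second term is $O(N^{1-\gamma}\sum_xx^{2\gamma-4})=O(N^{1-\gamma})$, and we are done. For $\gamma=3/2$, \eqref{eq:expansion} gives $H_0''(u)=-\frac A4u^{-3/2}+O(u^{q-2})$ with $q>\frac12$. Using $\cC=A\,\mathcal I_{3/2}$, we find
\[
\langle F,T_N\rangle=aA\Big(\frac{2\,\mathcal I_{3/2}}{3\,\zeta(3/2)}+\frac{\zeta(1/2)}4\Big)N^{-1/2}\log N+O(N^{-1/2}).
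\]
We have $\mathcal I_{3/2}\ge8/5$, $\zeta(3/2)<2.62$ and $\zeta(1/2)>-1.47$. So the expression in parentheses exceeds $0.40-0.37>0$. This completes d).

\subsection{Case $\theta>0$ and $\gamma\le1$}

The rest of e) is contained in the following statement.

\begin{prop}
For $\gamma\le1$ we have $\|h_N-\frac12\|_\infty\asymp\min(1,\ve\log^\ell N)$, uniformly in $\ve>0$.
\end{prop}

\begin{proof}
The defect of the constant $\frac12$ is $F=\frac\ve2[r(x)-r(N-x)]$. The lower bound follows from \eqref{eq:lower} and Lemma \ref{lem:test}. For the upper bound we construct a barrier.

Let $\LL_\infty$ be the operator $\LL_N$ on $\Lambda_\infty=\{1,2,\dots\}$. Differentiating \eqref{eq:power} $\ell$ times at $z=0$ gives $\LL_+\log^\ell u=\lambda^{(\ell)}(0)\,u^{-\gamma}$, and $\lambda^{(\ell)}(0)>0$ by Lemma \ref{lem:symbol}. By Lemma \ref{lem:cons} with $s=\gamma/2$, there is an integer $x_0\geq1$ such that $(\LL_\infty\log^\ell)(x)\gtrsim x^{-\gamma}$ for $x>x_0$. Put $\psi(x)=\log^\ell(x+x_0)$. The sum $\LL_\infty\psi(x)$ is obtained from $(\LL_\infty\log^\ell)(x+x_0)$ by deleting the terms with $y\le x_0$, which are negative. Hence
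\[
\LL_\infty\psi(x)\gtrsim x^{-\gamma}\qquad\text{for all }x\ge1 .
\]

Call $v$ odd if $v(N-x)=-v(x)$. Let $M\ge\psi(N)$, and let $B$ be the odd function equal to $M-\psi(x)$ for $x<N/2$. Then $B\ge0$ on the left half of $\Lambda_N$ and $B\le0$ on the right half. For $x<N/2$ this gives
\[
\cA_NB(x)-\LL_\infty\psi(x)\ge\sum_{N/2\le y<N}K(y-x)\,[M-\psi(y)]-\sum_{y\ge N}K(y-x)\,\psi(y).
\]
The first sum is $\gtrsim N^{-\gamma}(M-\psi(N))$, and the second is $\lesssim N^{-\gamma}\psi(N)$. Choose $M=C\psi(N)$ with $C$ large. Then $\ve\,\cA_NB(x)\gtrsim\ve x^{-\gamma}\gtrsim|F(x)|$ for $x<N/2$.

For odd $v$ and $x<N/2$,
\[
\cA_Nv(x)=\sum_{y<N/2,\ y\neq x}[K(y-x)-K(N-y-x)]\,[v(x)-v(y)]+q_N(x)\,v(x)
\]
for some $q_N(x)>0$, and the first bracket is non-negative. Looking at a negative minimum, we see that $\cA_Nv\ge0$ on the left half implies $v\ge0$ there. The function $\frac12-h_N$ is odd, because $F$ is odd. We may therefore take $v=C'\ve B\pm(\frac12-h_N)$ with $C'$ large. This gives $\|h_N-\frac12\|_\infty\lesssim\ve M\lesssim\ve\log^\ell N$. Since $0\le h_N\le1$, the proof is complete.
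\end{proof}

\section{Proof of Theorems \ref{thm:fick} and \ref{thm:ldp}}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:fick}]
In regime e), $h_N\to\frac12$ uniformly. So $\mathcal J_N\sim\frac\ve2\sum_{x\in\Lambda_N}r(x)$, and this sum has the stated asymptotics by \eqref{eq:r}.

If $\gamma=1$ and $\theta=0$, replacing $h_N$ by $H_\kappa^N$ in $\mathcal J_N$ costs $O(N^{-\sigma}\log N)$. Since $r(x)=x^{-1}+O(x^{-2})$ and $H_\kappa(u)\lesssim u^\sigma$, the remaining sum converges to $\kappa\int_0^1H_\kappa(u)\,u^{-1}du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ldp}]
We use the following case of a theorem of Najim \cite{Naj}. Let $X_i$ be i.i.d.\ non-negative random variables with Cram\'er transform $\Lambda^*$, and suppose that $\tau=\sup\{t:E[e^{tX_1}]<\infty\}$ is positive. Then $\frac1n\sum_{i\le n}X_i\delta_{i/(n+1)}$ satisfies a large deviation principle in $\mathcal M^+$ at speed $n$, with good rate function $\int_0^1\Lambda^*(m(u))\,du+\tau\,\pi^s([0,1])$.

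Let $\nu_0$ be the product measure with constant parameter $\vf_0=\Phi(\alpha)$. Its marginal has generating function $Z(e^t\vf_0)/Z(\vf_0)$. So under $\nu_0$ the rate function of $\pi^N$ is $I_{\vf_0}$. By Theorem \ref{thm:main}, uniformly in $\xi$,
\[
\frac1{N-1}\log\frac{d\nu^N_{ss}}{d\nu_0}(\xi)=\Psi(\pi^N)+o(1)\,\big(1+\pi^N([0,1])\big),
\]
where
\[
\Psi(\pi)=\int\log\frac{\bar\vf}{\vf_0}\,d\pi-\int_0^1\log\frac{Z(\bar\vf)}{Z(\vf_0)}\,du .
\]
The functional $\Psi$ is continuous, and the total mass is locally bounded on $\mathcal M^+$. Hence the upper and lower limits of $\frac1N\log\nu_{ss}^N(\pi^N\in\mathcal U)$ both tend to $\Psi(\pi)-I_{\vf_0}(\pi)=-I_{\bar\vf}(\pi)$ as the neighbourhood $\mathcal U$ shrinks to $\pi$. This gives the weak large deviation principle \cite[Theorem 4.1.11]{DZ}.

Finally, choose $t>0$ with $e^t\Phi(\beta)<\vf^*$. Then $E_{\nu_{ss}^N}[\exp(t\sum_x\xi(x))]\le e^{CN}$. Closed sets of bounded mass are compact, so the laws of $\pi^N$ are exponentially tight. The theorem follows from \cite[Lemma 1.2.18]{DZ}.
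\end{proof}

\appendix
\section{Comparison of sums and integrals}\label{app}

In the first lemma $N=\infty$ is allowed, and $d(y)=\min(y,N-y)$ for real $y$.

\begin{lem}\label{lem:cons}
Let $0<s<\gamma$. Let $f:(0,N)\to\mathbb R$ be $C^3$ and satisfy $|f^{(j)}(y)|\le Md(y)^{s-j}$ for $j=1,2,3$ and $d(y)\ge\frac12$. Suppose that $\int_0^{1/2}|f(y)-f(\frac12)|\,dy\le M$ and, if $N<\infty$, that the analogous bound holds at $N$. Then, for $x\in\Lambda_N$,
\[
\LL_Nf(x)=\pv\int_0^NK(y-x)[f(y)-f(x)]\,dy+\zeta(\gamma-1)f''(x)+O\big(Md(x)^{s-1-\gamma}\big),
\]
with a constant depending only on $s$ and $\gamma$.
\end{lem}

\begin{proof}
We may assume that $M=1$ and $x\le N/2$. On any interval, the sum of an absolutely continuous function $\phi$ over the integers differs from its integral by $O(\sup|\phi|+\int|\phi'|)$.

First consider the points $y=x\pm z$ with $0<z\le x/2$. Write
\[
f(x+z)+f(x-z)-2f(x)=f''(x)z^2+S(z).
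\]
Then $|S(z)|\lesssim x^{s-3}z^3$ and $|S'(z)|\lesssim x^{s-3}z^2$. So $\phi=SK$ contributes an error $O(x^{s-1-\gamma})$. The quadratic term contributes
\[
f''(x)\Big(\sum_{1\le z\le x/2}z^{1-\gamma}-\int_0^{x/2}z^{1-\gamma}dz\Big)=f''(x)\big(\zeta(\gamma-1)+O(x^{1-\gamma})\big),
\]
and $f''(x)\,x^{1-\gamma}=O(x^{s-1-\gamma})$.

Next let $|y-x|>x/2$ and $d(y)\ge\frac12$. Integrating $f'$ gives $|f(y)-f(x)|\lesssim|y-x|^s$. For $\phi(y)=K(y-x)[f(y)-f(x)]$ we obtain $\sup|\phi|\lesssim x^{s-1-\gamma}$ and
\[
\int|\phi'|\lesssim x^{s-1-\gamma}+\int_{|y-x|>x/2}d(y)^{s-1}K(y-x)\,dy\lesssim x^{s-1-\gamma}.
\]
For the last bound, treat separately the regions $y<x/2$, $3x/2<y\le7N/8$ and $y>7N/8$.

Finally, the two intervals where $d(y)<\frac12$ contain no site. They contribute $O(x^{s-1-\gamma})$ and $O(N^{s-1-\gamma})$ to the integral.
\end{proof}

\begin{lem}\label{lem:D}
Let $\kappa>0$ and suppose that $\sigma\le1$. Then the function $D$ in \eqref{eq:D} does not vanish identically.
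\end{lem}

\begin{proof}
We use the Euler--Maclaurin formula with an algebraic singularity \cite{Nav}. For $\phi\in C_c^\infty([0,\infty))$ and $s>-1$, as $x\to\infty$,
\begin{equation}\label{eq:navot}
\sum_{n\ge1}n^s\phi(\tfrac nx)-\int_0^\infty y^s\phi(\tfrac yx)\,dy=\zeta(-s)\phi(0)+\zeta(-s-1)\frac{\phi'(0)}x+O(x^{-2}).
\end{equation}
Take a smooth partition of unity $\chi_0+\chi_1+\chi_2=1$ on $[0,\infty)$ with the following properties. The function $\chi_0$ equals $1$ near $0$ and is supported in $[0,\frac12)$. The function $\chi_1$ equals $1$ near $1$, is symmetric about $1$, and is supported in $(\frac12,\frac32)$. Insert $\chi_i(y/x)$ in the sum in \eqref{eq:D}, and compare each part with the corresponding integral.

For $\chi_0$, apply \eqref{eq:navot} to $\phi(t)=\chi_0(t)(1-t)^{-1-\gamma}$, with $s=\sigma$ and with $s=0$. Since $\zeta(0)=-\frac12$, the difference is
\[
\zeta(-\sigma)\,x^{-1-\gamma}+\tfrac12x^{\sigma-1-\gamma}+O(x^{\sigma-2-\gamma}).
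\]
For $\chi_1$, pair the points $x\pm n$. Apply \eqref{eq:navot} with $s=1-\gamma$ to the smooth even function $\phi(t)=\chi_1(1+t)\,t^{-2}[(1+t)^\sigma+(1-t)^\sigma-2]$. The difference is
\[
\zeta(\gamma-1)\,\sigma(\sigma-1)\,x^{\sigma-2}+O(x^{\sigma-4}).
\]
For $\chi_2$, the summand is $x^{\sigma-1-\gamma}\phi(y/x)$, where $\phi$ is smooth on $\mathbb R$ and $\phi,\phi',\phi''$ are integrable. The ordinary Euler--Maclaurin formula bounds the difference by $O(x^{\sigma-2-\gamma})$.

The three integrals add up to $\lambda(\sigma)x^{\sigma-\gamma}=\frac\kappa\gamma x^{\sigma-\gamma}$. Using \eqref{eq:r}, we conclude that
\[
D(x)=\frac{1-\kappa}2\,x^{\sigma-1-\gamma}+\zeta(\gamma-1)\,\sigma(\sigma-1)\,x^{\sigma-2}+\zeta(-\sigma)\,x^{-1-\gamma}+O(x^{\sigma-2-\gamma}).
\]
If $\sigma=1$, then $\kappa=\gamma/(\gamma-1)\ne1$ and the first term dominates. If $\sigma<1$, the remainder is $o(x^{-1-\gamma})$, so $D\equiv0$ would force the total coefficient of $x^{-1-\gamma}$ to vanish. This coefficient is $\zeta(-\sigma)$ if $\sigma\ne1-\gamma$, and it is $\zeta(-\sigma)(1-\sigma+\sigma^2)$ if $\sigma=1-\gamma$. It is non-zero in both cases, because $\zeta<0$ on $(-1,0)$.
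\end{proof}

\end{document}
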